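\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf Noether symmetries of every order in the FRW model with scalar and vector fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a flat Friedmann--Robertson--Walker (FRW) universe with a scalar field of potential $V(\phi)$ and a vector field with kinetic coupling $f(\phi)$. Vakili found one pair of exponentials, up to the sign of $\phi$, for which this model has a Noether point symmetry. We allow gauge-invariant Noether charges of any degree in the momenta and find all couplings that admit one for some potential. They form exactly two families. The first is separable. The second consists of the solutions of a third-order linear equation and has an explicit quartic charge. For $V=0$ this decides the existence of a charge at every order. We also list all pairs $(V,f)$ with a linear or quadratic charge, and show that Vakili's coupling has a quartic charge for a $\cosh$ potential outside this list. We solve that model for arbitrary values of the charge and of the dust density. All its expanding solutions approach de Sitter expansion.
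\vspace{5mm}\newline Keywords: Noether symmetry, Scalar field cosmology, Vector field cosmology, Integrability
\end{abstract}

\section{Introduction}
Noether's theorem turns a symmetry of a Lagrangian into a constant of motion. A point transformation that leaves a Lagrangian of mechanical type invariant gives a constant linear in the momenta. The correspondence is wider than this. Every first integral $I({\bf q},{\bf P})$ is the charge of a generator
\begin{equation}
X=\alpha^A\frac{\partial}{\partial q^A}+\frac{d\alpha^A}{dt}\frac{\partial}{\partial\dot q^A},\qquad \alpha^A=\frac{\partial I}{\partial P_A},
\end{equation}
which changes the Lagrangian by a total derivative \cite{SC}. When $I$ is polynomial in the momenta, we call its degree the order of the symmetry.

In cosmology, the existence of a symmetry is used to select the free functions of a minisuperspace Lagrangian \cite{deRitis}, usually at a fixed low order. For one scalar field, charges of order two were studied in \cite{PTB}, and the conditions for orders up to three on the constraint surface were derived in \cite{SS}. Lists of solvable models, without and with matter, are given in \cite{FSS,FGP}. Vakili \cite{Vakili} applied the method to the scalar-vector action of \cite{MSS}. He obtained $V\propto e^{\pm2\omega\phi}$ and $f\propto e^{\pm\omega\phi/3}$, with $\omega^2=3/8$, and solved the equations when the charge vanishes. Paliathanasis and Vakili \cite{PV} then selected $V$ and $f$ through the Lie point symmetries of the Wheeler--DeWitt equation. Both works concern point symmetries, and they leave open which couplings appear when the order is unrestricted.

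Here we answer this question for gauge-invariant charges. The result is the pair of families (\ref{I}) and (\ref{II}). The problem reduces to finding all planar potentials, homogeneous of degree $-2/3$ and with arbitrary angular dependence, that have a polynomial integral. The direct method \cite{Hiet} treats one order at a time, while differential Galois theory \cite{MR} gives necessary conditions. We combine three older ideas: Poincar\'e's perturbative obstruction along complex paths \cite{Kozlov}, passage to dominant terms, as used for rational potentials in \cite{CMP}, and coupling-constant metamorphosis \cite{HGDR}. To our knowledge the classification and the general member of family (\ref{II}) are new.

\section{The model}
We start from the action \cite{MSS,Vakili}
\begin{equation}
{\cal S}=\int d^4x\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\phi)^2-V(\phi)-\tfrac14f(\phi)^2F_{\mu\nu}F^{\mu\nu}\right],
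\end{equation}
with $V$ and $f\neq0$ analytic on an interval. For a flat FRW metric in cosmic time and a vector potential of amplitude $A(t)$, the Lagrangian and the Hamiltonian are
\begin{align}
{\cal L}&=-3a\dot a^2+\tfrac12a^3\dot\phi^2+\tfrac12af^2\dot A^2-a^3V,\\
{\cal H}&=-\frac{P_a^2}{12a}+\frac{P_\phi^2}{2a^3}+\frac{P_A^2}{2af^2}+a^3V .
\end{align}
A single vector has anisotropic stress. Three copies with potentials $A\,dx^i/\sqrt3$, a triad \cite{AP}, give the same ${\cal L}$ and are compatible with all the Einstein equations. The constraint is ${\cal H}=-\rho_ma^3$, where $\rho_m\ge0$ is the density of any dust present.

Constant shifts of $A$ are gauge transformations. By an \emph{additional charge} we mean a polynomial in $P_a,P_\phi,P_A$, with coefficients analytic in $a$ and $\phi$, which Poisson commutes with ${\cal H}$ and is not a polynomial in ${\cal H}$ and $P_A$. Polynomials in ${\cal H}$ and $P_A$ are called trivial. As in \cite{Vakili}, conservation is required for every value of ${\cal H}$. The $A$-independent generators of that paper give additional charges of order one.

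Put
\begin{equation}
\varphi=\sqrt{3/2}\,\phi,\qquad u=a^{3/2}e^{\varphi/2},\qquad v=a^{3/2}e^{-\varphi/2},\qquad \xi=\dot v,\qquad\eta=\dot u .
\end{equation}
The first two terms of ${\cal L}$ equal $-\frac43\dot u\dot v$. Taking $\xi,\eta$ as the momenta of $u,v$, the motion is generated by
\begin{equation}\label{H}
H=-\tfrac34{\cal H}=T+U+\epsilon W,
\end{equation}
where
\[
T=\xi\eta,\qquad U=-\tfrac34a^3V,\qquad W=\frac1{af^2},\qquad \epsilon=-\tfrac38P_A^2 .
\]
In $(u,v)$ the function $U$ is homogeneous of degree $2$, and $W$ is homogeneous of degree $k=-2/3$. We write
\begin{equation}
W=v^kw(z),\qquad z=u/v=e^\varphi,\qquad w=z^{-1/3}f^{-2}.
\end{equation}

\section{Noether symmetry}
Suppose that an additional charge exists. We derive the possible forms of $W$ and then construct a charge for each. Constants may be complex, and $\mathbb N=\{0,1,2,\dots\}$. We use
\[
X_0=\{\cdot,T\}=\eta\partial_u+\xi\partial_v,\qquad L=u\xi-v\eta,\qquad \Lambda=u\partial_u-v\partial_v,
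\]
and write $\dot\ell=X_0\ell$ for a linear form $\ell(u,v)$. The polynomial integrals of free motion are the polynomials in $\xi,\eta,L$. We shall often need the following fact.

\medskip\noindent
{\bf(U)} \emph{If $X_0F=0$, where $F$ is rational in the momenta and homogeneous of degree $h\notin\mathbb Z$ in $(u,v)$, then $F=0$.}

\medskip\noindent
Indeed $F=L^hF_0(\xi,\eta)$. If $F_0\neq0$, the ratio of the values of $F$ at two non-proportional points is not rational in the momenta.

\subsection{Reduction to a linear equation}
The parts of a charge that are even and odd in $P_A$ are separately conserved. So we may take it to be polynomial in $\xi,\eta,\epsilon$, and we count $\epsilon$ with degree two. For a nontrivial charge of least degree, the part of top degree commutes with $T+\epsilon W$. This part is nontrivial, since otherwise subtracting a polynomial in $H$ and $\epsilon$ would lower the degree. Hence we may set $U=0$.

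Consider integrals $I=\sum\epsilon^jI_j$ that are homogeneous of the least degree at which a nontrivial one exists. They satisfy
\begin{equation}\label{chain}
X_0I_0=0,\qquad X_0I_{j+1}=-\{I_j,W\}=W_u\partial_\xi I_j+W_v\partial_\eta I_j .
\end{equation}
If $I_0=cT^i$, then $(I-cH^i)/\epsilon$ has lower degree, so $I$ is trivial. Thus $I_0$ determines $I$ up to trivial integrals. The operator ${\cal D}=u\partial_u+v\partial_v+\frac23\epsilon\partial_\epsilon$ preserves integrals and is diagonalizable on polynomials in $\xi,\eta,L$. We may therefore assume
\begin{equation}
I_0=L^dC(\xi,\eta),
\end{equation}
where $C$ is homogeneous of degree $r$, $I_0$ is not a multiple of a power of $T$, and ${\cal D}I-dI$ is trivial.

After adding trivial terms we have ${\cal D}I-dI=\gamma\epsilon^jH^i$ with $2j=3d$. Then $I-\gamma\epsilon^jH^i\ln v$ has homogeneous coefficients. The equations of motion have formal solutions $(u,v)=\sum_{n\ge0}{\bf q}_nt^{1-2n/3}$ with $H\ne0$, because the recursion divides only by $n(2n-3)$. On such a solution $I$ is a series in powers of $t$ plus $\gamma\epsilon^jH^i\ln t$. So $\gamma=0$, and $I_j$ is homogeneous of degree $d+jk$ in $(u,v)$.

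For $R=\sum R_{ij}(u,v)\xi^i\eta^j$ define $\sigma R=\sum\partial_u^i(-\partial_v)^jR_{ij}$. Then $\sigma X_0=0$, and $\sigma(LR)=(h+2)\sigma R$ if the $R_{ij}$ are homogeneous of degree $h$. Apply $\sigma$ to the equation for $I_1$ and cancel the factor $(k+2)\cdots(k+d)$. This gives
\begin{equation}\label{lin}
d\,C(D)\Lambda W+(k+1)\,\widehat C(D)W=0,
\end{equation}
where $D=(\partial_u,-\partial_v)$ and $\widehat C=\xi C_\xi-\eta C_\eta$.

A \emph{plane wave} on the line $\ell=0$ is a finite sum $\sum_{j\ge0}b_j\ell^{k-j}y^j$, where $y$ is a linear form independent of $\ell$. For a nonzero form $G$ of degree $g$, the equation $G(D)W=0$ is an ordinary differential equation of order $g$ for $w$. A factor $\dot\ell^{\,\mu}$ of $G$ supplies the $\mu$ solutions $\ell^{k-j}y^j$ with $j<\mu$, so every solution is a sum of plane waves. In particular, $W$ is such a sum if $d=0$.

We call $u=0$ and $v=0$ the \emph{null lines}, and any other line through the origin a \emph{wall}. At a wall $x=0$ we use linear coordinates in which $T=\frac12(p_x^2+p_y^2)$, and we rescale $L$ to $xp_y-yp_x$. Let $\mu$ be the multiplicity of the factor $p_x$ in $C$. Let $\xi^{r-b}\eta^b$ be the term of $C$ of highest degree in $\xi$, put $N=r-2b$, and define $N'$ by exchanging $\xi$ and $\eta$. Counting the factors of $C$ gives
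\begin{equation}\label{count}
N+N'=2\sum_{\rm walls}\mu\ \ge0 .
\end{equation}
Every statement about $u=0$ and $N$ has a counterpart for $v=0$ and $N'$.

For $d>0$ put $\nu=N/d$ and $\nu'=N'/d$, and put $\nu_x=\mu/d$ for each wall. Equation (\ref{lin}) has order $r+1$ and leading coefficient proportional to $zC(1,z)$. Its singular lines are the null lines and the walls with $\mu>0$. On $u^mv^n$ or $x^my^n$, with $m+n=k$, its indicial polynomials are respectively
\[
m^{\underline{r-b}}\,n^{\underline b}\,[d(m-n)+N/3],\qquad m^{\underline{r-\mu+1}}\,n^{\underline{\mu-1}}\,[d(n+1)+\mu/3],
\]
where underlining denotes a falling factorial. Both have the full degree $r+1$, so the singularities are regular. The exponents lie in $\mathbb N$ or in $k-\mathbb N$, apart from one more exponent,
\begin{equation}\label{s}
s=-\tfrac13-\tfrac{\nu}{6}\quad\text{at }u=0,\qquad s=\tfrac13(1+\nu_x)\quad\text{at a wall}.
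\end{equation}

For every $d$, then, $W$ continues analytically off finitely many lines. At each line every branch has a convergent expansion in real powers and logarithms. The same holds for the coefficients of $I_j$. Indeed, (\ref{chain}) expresses all their derivatives of high enough order through $W$ and $I_{j-1}$, and homogeneity recovers them by quadratures in $z$.

\subsection{Conditions at order $\epsilon^2$}
Let $x,y$ be any two independent linear forms. On a complex free trajectory put $\Pi F=\oint F\,dt$, taken over the Pochhammer contour around $x=0$ and $y=0$. This operation commutes with the bracket with any integral of free motion. It annihilates $X_0F$ whenever $F$ returns to itself along the contour, as do all products of powers and logarithms of $x$ and $y$. Euler's integral gives
\begin{equation}\label{Pi}
\Pi(x^\alpha y^\beta)\ \propto\ \frac{L^{\alpha+\beta+1}\,\dot x^{-\beta-1}\,\dot y^{-\alpha-1}}{\Gamma(-\alpha)\Gamma(-\beta)\Gamma(\alpha+\beta+2)} .
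\end{equation}
For $\alpha+\beta\notin\mathbb Z$ this vanishes only if $\alpha\in\mathbb N$ or $\beta\in\mathbb N$.

At $u=0$ we give $u,\xi$ the weights $1,-1$. At a wall we give both $x$ and $p_x$ the weight $1$. In each case $X_0$ is homogeneous, so by (U) the lowest weight in $I_1$ is fixed by the right side of (\ref{chain}). Taking lowest weights in the equations for $I_1$ and $I_2$ therefore yields the same equations for the leading terms of $I_0$ and $W$. At a wall only the $(x,p_x)$ part of the bracket survives, since it lowers the weight by two. For this reason a term $y^k$ in $W$ is negligible against $x^sy^{k-s}$ when $s<1$.

\medskip\noindent
{\bf(A)} \emph{Let $W$ have leading term $u^mv^n$ at $u=0$, with $m,n\notin\mathbb N$. Then $N=0$, or $2m+1\in\mathbb N$, or $2n+1\in\mathbb N$. This holds for a potential of any degree with $2(m+n)\notin\mathbb Z$.}

We may take $W=u^mv^n$ and $I_0=L^d\xi^NT^b$. With $Q=\xi L-\epsilon vW$, the equations of motion give
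\[
\dot L=-\epsilon(m-n)W,\qquad \dot Q=-\epsilon(2m+1)\xi W .
\]
Write $\ln\big(I/(H^bL^{d-N}Q^N)\big)=\epsilon R_1+\epsilon^2R_2+\cdots$. At first order,
\[
X_0R_1=[d(m-n)+N(m+n+1)]\,W/L .
\]
Applying $\Pi$ shows that the square bracket vanishes, so $R_1=0$ by (U). At second order, $X_0R_2=N(2m+1)u^{2m}v^{2n+1}/(\xi L^2)$. Applying $\Pi$ again proves (A).

\medskip\noindent
{\bf(B)} \emph{Let $d>0$, and let the leading $x$-dependent term of $W$ at a wall be $x^sy^{k-s}$, with $s<1$ given by (\ref{s}). Then $\nu_x=1$ or $\nu_x=\frac12$.}

Replace $W$ by this term and set $p_y=1$, $p=p_x$. Write $d^{-1}\ln I=\ln L+\nu_x\ln p+\epsilon G_1+\epsilon^2G_2+\cdots$. The identity $(1+\nu_x)X_0(yW)=W_x(yp-\nu_xL)$, together with (U), gives
\[
G_1=-(1+\nu_x)\frac{yW}{Lp},\qquad X_0\big(G_2+\tfrac12G_1^2\big)=(1-\nu_x^2)\frac{yWW_x}{Lp^2}.
\]
Here $yWW_x\propto x^{2s-1}y^{-2s-1/3}$. By (\ref{Pi}), either $\nu_x=1$ or $s=\frac12$, which proves (B).

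\medskip
Next let $W=P+W'$, where $P$ is a plane wave on $\ell=0$. Integrating powers of $\ell$ along free trajectories gives an $S$, rational in the momenta, with $X_0S=P$. In the same way $\{\{I_0,S\},P\}$ lies in the image of $X_0$, because $2k\notin\mathbb Z$. Put $I_1'=I_1+\{I_0,S\}$, so that $X_0I_1'=-\{I_0,W'\}$. Writing $\equiv$ for equality modulo the image of $X_0$, we have $\{I_1',P\}\equiv\{\{I_0,W'\},S\}$. The Jacobi identity then turns the equation for $I_2$ into
\begin{equation}\label{cross}
\{I_0,\{W',S\}\}+\{I_1',W'\}\equiv0 .
\end{equation}
If $P$ dominates $W'$ at $\ell=0$, the second term has higher weight than the first. Hence $\Pi\{W',S\}$ commutes with $I_0$ once $P$, $W'$ and $I_0$ are replaced by their leading terms.

\medskip\noindent
{\bf(C)} \emph{At $u=0$ let $P$ have leading term $u^{k-j}v^j$, with $j=0$ or $1$, and let $W'$ have leading term $u^mv^n$, with $m>k$. Then $N=6d(m-j)$, unless $j=0$ and $m+\frac13\in\mathbb N$, or $j=1$ and $m-\frac23\in\mathbb N$, or $j=1$ and $m=-\frac16$.}

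Direct computation gives
\begin{align*}
j=0:&\quad S=\frac{3u^{1/3}}{\eta}, &\{W',S\}&=-3n\,\frac{u^{m+1/3}v^{n-1}}{\eta^2},\\
j=1:&\quad S=\frac{9\xi u^{1/3}}{2\eta^2}-\frac{3vu^{-2/3}}{2\eta}, &\{W',S\}&\equiv2(6m+1)\,\frac{u^{m-2/3}v^n}{\eta^2}.
\end{align*}
Since $n<0$, outside the stated exceptions the period is a nonzero multiple of $L^{-1/3}T^{-4/3}(\xi/\eta)^{j-m}$. This commutes with $L^d\xi^NT^b$ only if $N=6d(m-j)$.

\medskip\noindent
{\bf(D)} \emph{At a wall let $P=x^k$, and let $W'$ have the form assumed in (B). Then $\nu_x=1$.}

Here $S=3x^{1/3}/p_x$ and
\begin{equation}\label{wallS}
\{W',S\}=-3x^{1/3}W'_x/p_x^2 .
\end{equation}
Unless $s=\frac23$, the period at $p_y=1$ is a nonzero multiple of $L^{-1/3}p_x^{s-7/3}$. It commutes with $L^dp_x^\mu$ only if $\nu_x=7-3s$. By (\ref{s}) this means $s=\frac43$, which is excluded. So $s=\frac23$ and $\nu_x=1$.

\subsection{Conditions from unbounded terms}
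The next conditions use the polynomial form of $I$ to all orders in $\epsilon$.

\medskip\noindent
{\bf(E)} \emph{Let a branch of $W$ have a negative leading exponent at a line. If the line is $u=0$, then $N\le d$. If it is a wall, then $p_x^dC$ is even in $p_x$.}

Write the line as $x=0$, allowing $(x,p_x)=(u,\xi)$. The dominant part of (\ref{chain}) is $\dot x\,\partial_xI_{j+1}=W_x\,\partial I_j/\partial p_x$. By induction $I_j=W^j(F_j+o(1))$ as $x\to0$, where the $F_j$ are polynomial in the momenta and
\begin{equation}\label{F}
F_0=I_0|_{x=0},\qquad (j+1)\,\dot x\,F_{j+1}=\partial F_j/\partial p_x .
\end{equation}
At $u=0$ we have $F_0=(-v\eta)^dC$ and $\dot x=\eta$. Hence $F_{r-b}$ is a nonzero multiple of $v^d\eta^{d-N}$, and $N\le d$. At a wall we have $F_0=(-yp_x)^dC$ and $\dot x=p_x$. An odd power of $p_x$ in $F_0$ would then produce a pole in some $F_j$.

\medskip\noindent
{\bf(F)} \emph{No branch at a wall has the form $x^{k-j}y^j\,(b_0+b_1x/y+o(x))$ with $b_0\ne0$ and an integer $j\ge1$.}

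Put $m=k-j<-1$. For $i\ge1$ we have $im+1<0$, so the induction above also gives the next term, $I_i=W^i(F_i+xG_i+o(x))$. Let $\Omega=\epsilon W$ and $E=\frac12p_x^2+\Omega$. By (\ref{F}), at fixed $\Omega$,
\[
I=\Phi(y,p_y,E)+xG+o(x),\qquad \Phi(y,p_y,\tfrac12p_x^2)=(-yp_x)^dC,
\]
with $G$ polynomial in $p_x,p_y,E$. The terms of order $x^0$ in $\dot I=0$ are
\[
p_xG-m\Omega\,\partial_{p_x}G+p_y\Phi_y+\frac jy\,\Omega\,(p_y\Phi_E-\Phi_{p_y})=0,\qquad \Omega=E-\tfrac12p_x^2 .
\]
The first two terms send $p_x^i$ to $(1+mi/2)p_x^{i+1}+\cdots$, and $1+mi/2$ never vanishes. So $G$ is at most linear in $p_x$. Eliminating its coefficient gives
\[
(m+2)\,d\,p_y\Phi+2jE\,(p_y\Phi_E-\Phi_{p_y})=0 .
\]
The lowest power of $E$ in $\Phi$ is $(d+\mu)/2$, and its coefficient yields $\frac43d+j\mu=0$. Thus $d=0$, and $\Phi$ depends only on $E+\frac12p_y^2$. This makes $I_0$ a multiple of a power of $T$, a contradiction.

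\medskip\noindent
{\bf(G)} \emph{If a branch has leading term $u^{k-j}v^j$ at $u=0$, with an integer $j\ge1$, then $j=1$. If also $d>0$, then $N<0$.}

Again put $m=k-j<-1$. Give $u,\xi,\epsilon$ the $u$-weights $1,-1,-1-m$, and give $v,\eta,\epsilon$ the $v$-weights $1,-1,-1-j$. On every term of $I$ the two weights add up to $-r$. The part $I_*$ of lowest $u$-weight commutes with $H_*=T+\epsilon u^mv^j$. This potential is holomorphic across $v=0$, and by (\ref{chain}) so are the coefficients of $I_*$. Hence they contain no $\ln(u/v)$.

Up to a factor, at most one trivial integral has the same degree and ${\cal D}$-eigenvalue as $I$. Subtracting it if necessary, which leaves $I_0$ unchanged when $d>0$, we may assume that $I_*$ is nontrivial. Write $I_*=\epsilon^iH_*^hK$, with $K$ divisible by neither $\epsilon$ nor $H_*$.

Following \cite{HGDR}, make the canonical change $\tilde u=u^{m+1}/(m+1)$, $\tilde v=v^{j+1}/(j+1)$. The hypersurface $H_*=E$ is the hypersurface $\tilde H=-\epsilon$, where $\tilde H=\tilde\xi\tilde\eta-Eu^{-m}v^{-j}$. Substituting $\epsilon=-\tilde H$ therefore turns $K$ into an integral of $\tilde H$, polynomial in $\tilde\xi,\tilde\eta,E$. By homogeneity,
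\[
K|_{\epsilon=0}\propto L^{d'}\xi^\alpha\eta^\beta,\qquad K|_{E=0}\propto\tilde L^{\tilde d}\tilde\xi^{\tilde\alpha}\tilde\eta^{\tilde\beta},
\]
with nonzero factors and exponents in $\mathbb N$. Comparing weights gives $\alpha=(m+1)\tilde\alpha$ and $\beta=(j+1)\tilde\beta$. Since $m+1<0$, we get $\alpha=\tilde\alpha=0$. If $\beta=0$, then (\ref{lin}) applied to $K$ gives $d'(m-j)=0$, and $K$ is constant. So $\beta,\tilde\beta>0$.

The $v$-weight minus the $u$-weight equals $N$ on the leading term of $I_0$. It is largest on $I_*$, where it equals $-\beta-i(2j+\frac23)$. Hence $N<0$.

Finally, the potential of $\tilde H$ is a multiple of $\tilde u^{\tilde m}\tilde v^{\tilde n}$, with
\[
\tilde m=-1-\frac3{3j-1},\qquad \tilde n=-\frac j{j+1},\qquad \tilde m+\tilde n=-2-\frac4{(j+1)(3j-1)} .
\]
For $j\ge2$ both $2\tilde m+1$ and $2\tilde n+1$ are negative, and $2(\tilde m+\tilde n)\notin\mathbb Z$. Then (A) gives $\tilde\beta=0$, a contradiction. This proves (G).

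\subsection{The admissible couplings}
\paragraph{Sums of plane waves.}
Suppose first that $W$ is such a sum and that one of its waves lies on a wall. By (F) this wave is a multiple of $x^k$. Let $P'$ be another wave, on a line $\ell=0$ different from $y=0$. By (F) and (G), $P'$ is a combination of $\ell^k$ and $x\ell^{k-1}$.

Integrate (\ref{cross}) over the Pochhammer contour around $x=0$ and $\ell=0$. The integrand returns to itself, so by (U) its primitive does too. Terms regular at either line drop out. By (\ref{Pi}) and (\ref{wallS}), $I_0$ commutes with
\[
M=L^{-1/3}(p_x\dot\ell)^{-4/3}\,(b_0+b_1p_x/\dot\ell),\qquad (b_0,b_1)\ne(0,0).
\]
For $d=0$ this would force $\widehat C=0$. For $d>0$ it makes $M^{-3d}$ proportional to $I_0$ times a power of $T$. By (E), $M$ then has the same order along $\dot\ell=0$ as along its mirror image under $p_x\to-p_x$. But $M$ is infinite on the first and finite on the second. So no such $P'$ exists, and
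\begin{equation}\label{cart}
W=b_1x^k+b_2y^k .
\end{equation}

Suppose next that the waves lie on the null lines only, and that both occur. By (G) and (C), $N$ and $N'$ are multiples of $6d$, and by (E) they are at most $d$. Then (\ref{count}) gives $N=N'=0$, so $C$ is a multiple of a power of $T$ and $d>0$. Now (G) gives $W=b_1u^k+b_2v^k$. If only one null line occurs, (G) gives $W=b_1u^k+b_2u^{k-1}v$ or its image under $u\leftrightarrow v$. These three functions satisfy (\ref{lin}) with $d=2$ and $C=\xi\eta$, $\eta^2$, $\xi^2$ respectively.

\paragraph{All other couplings.}
Now suppose that $W$ is not a sum of plane waves, so that $d>0$. On a free trajectory, take a path that comes from $t=\infty$, encircles one singular line and returns. Let $M_1$ be the finite part of $\int W\,dt$ along it, for some branch of $W$. With $\zeta=u/v$ and $\lambda=\eta/\xi$,
\[
M_1=-L^{1/3}\xi^{-4/3}\,\Theta(\lambda),\qquad \Theta(\lambda)=\int w(\zeta)(\zeta-\lambda)^{-4/3}d\zeta ,
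\]
where the loop starts and ends at $\zeta=\lambda$. At $t=\infty$ the function $I_1$ contains only non-integer powers of $t$. So (\ref{chain}) gives $\{I_0,M_1\}=0$, that is,
\begin{equation}\label{rho}
\Theta=\kappa\rho,\qquad \rho(\lambda)=C(1,\lambda)^{1/(3d)}\,\lambda^{-2/3-r/(6d)},
\end{equation}
with a constant $\kappa$ depending on the branch and the path. At each singular point the exponent of $\rho$ is $s-\frac13$, with $s$ as in (\ref{s}).

We evaluate $\Theta$ near a singular point, placed at $\zeta=0$; at $v=0$ we use the coordinate $v/u$. If the loop encircles this point, a term $\zeta^\alpha$ of $w$ contributes a nonzero multiple of
\begin{equation}\label{near}
\frac{\lambda^{\alpha-1/3}}{\Gamma(-\alpha)\Gamma(\alpha+2/3)} .
\end{equation}
Logarithmic terms follow by differentiating in $\alpha$. The zeros in $\alpha$ are simple and lie at $\mathbb N$ and $k-\mathbb N$. So $\Theta=0$ exactly when the branch is a holomorphic function plus a plane wave.

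If the loop encircles another point, move $\lambda$ from that point towards $0$ along a simple arc. Up to a function holomorphic at $\lambda=0$, $\Theta$ becomes the same integral of the jump of the branch across the arc, taken along the arc up to $\lambda$. A term $\zeta^\alpha$ of the jump contributes a holomorphic function plus a nonzero multiple of
\begin{equation}\label{far}
\frac{\Gamma(1/3-\alpha)}{\Gamma(-\alpha)}\,\lambda^{\alpha-1/3},
\end{equation}
with a logarithm in place of a pole of the numerator.

We also need the following remark. A homogeneous function of non-integer degree, all of whose branches are holomorphic across the singular lines, is zero. Indeed $\mathbb C^2\setminus\{0\}$ is simply connected, so the function is single valued.

If all the constants $\kappa$ vanished, a suitable $G(D)$ would remove the plane-wave parts of all branches. The remark would give $G(D)W=0$, contrary to our assumption. So some $\kappa\ne0$. By (\ref{rho})--(\ref{far}), at each singular line with $s-\frac13\notin\mathbb N$, some branch contains the exponent $s$.

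If $\nu\ge0$, this exponent is negative at $u=0$, and (E) gives $\nu\le1$. Thus $\nu\le1$ in all cases, and likewise $\nu'\le1$. Now (\ref{count}) gives
\[
|\nu|\le1,\qquad|\nu'|\le1,\qquad 0<\nu_x\le1\ \text{ at each singular wall}.
\]
So $-\frac12\le s\le-\frac16$ at the null lines and $\frac13<s\le\frac23$ at the singular walls. In particular, the exponent $s$ occurs at every singular line.

At a singular point $z_i$ consider
\[
W_i=\int_{z_i}^{u/v}\rho(\lambda)\,(u-\lambda v)^k\,d\lambda .
\]
This function has leading exponent $s$. By termwise Euler integrals, its transform $\Theta$ around $z_i$ is a nonzero multiple of $\rho$. Hence every branch has the local form
\begin{equation}\label{local}
W=(\text{holomorphic function})+P+\kappa'W_i ,
\end{equation}
with $P$ a plane wave. Since $\rho$ has no terms $\lambda^{-1-j}$, (\ref{far}) shows that the jump around any other line has no plane-wave part at $z_i$. Continuation around $z_i$ itself multiplies $P$ by a constant. So $P$ is the same on all branches, up to a nonzero factor.

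We may therefore determine $P$ on a branch with $\kappa'\ne0$.
\begin{itemize}
\item At a wall, (F) gives $P\propto x^k$. If $P=0$, then $\nu_x\in\{\frac12,1\}$ by (B). If $P\ne0$, then $\nu_x=1$ by (D).
\item At $u=0$, (G) gives $P=b_0u^k+b_1u^{k-1}v$. If $P=0$, then $\nu\in\{0,\pm1\}$ by (A). Otherwise we apply (C) with $m=s$, where $N=6d(m-j)$ reads $\nu=-1-3j$. It gives $\nu\in\{0,-1\}$ if $b_1=0$, and $\nu=-1$ if $b_1\ne0$.
\end{itemize}
It follows that
\[
C_2=\eta^{1-\nu}\,\xi^{1-\nu'}\prod_{\rm walls}\dot x^{\,2\nu_x}
\]
is a polynomial, and by (\ref{count}) it is quadratic.

Let ${\cal E}$ be the operator in (\ref{lin}) for $d=2$ and $C=C_2$. The restrictions just found give ${\cal E}P=0$, since $\dot x^2$, $\eta$ or $\eta^2$ divides $C_2$ whenever $P$ contains $x^k$, $u^k$ or $u^{k-1}v$ respectively. Next write $W_i$ as a Pochhammer integral and use $\Lambda(u-\lambda v)^k=(k-2\lambda\partial_\lambda)(u-\lambda v)^k$. Integration by parts shows that ${\cal E}W_i=0$ if
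\[
\rho\propto C_2(1,\lambda)^{1/6}\lambda^{-5/6},
\]
and this agrees with (\ref{rho}). By (\ref{local}), all branches of ${\cal E}W$ are holomorphic across the singular lines. The remark gives ${\cal E}W=0$.

We have shown that $W$ either has the form (\ref{cart}) or satisfies (\ref{lin}) with $d=2$ and some $C=c_0\xi^2+c_1\xi\eta+c_2\eta^2\neq0$.

\subsection{The charges}
Let $U=0$. In the case (\ref{cart}) the quantity $\frac12p_x^2+\epsilon b_1x^k$ is conserved. In the other case put
\[
c(z)=c_0+c_1z+c_2z^2,\qquad g=2zw'+\tfrac23w .
\]
Comparing the two operators on $w=z^m$ shows that (\ref{lin}) is equivalent to
\begin{equation}\label{ode}
18cg''+27c'g'+5c''g+6cw''+8c'w'=0 .
\end{equation}
The equations of motion are
\[
\dot v=\xi,\qquad\dot z=-L/v^2,\qquad\dot\xi=-\epsilon v^{-5/3}w',\qquad\dot L=-\epsilon v^{-2/3}g,
\]
and $C=c\xi^2-c'\xi L/v+c''L^2/(2v^2)$. Consider
\begin{equation}\label{quartic}
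I=L^2C+\epsilon\big(y_0v^{1/3}\xi L+y_1v^{-2/3}L^2\big)+\epsilon^2y_2v^{2/3},
\end{equation}
with
\[
y_0=6cg,\qquad y_1=-9cg'-\tfrac92c'g-3cw',\qquad y_2=9cg^2 .
\]
The terms of order $\epsilon$ in $\dot I$ vanish if
\[
y_0=6cg,\qquad y_0'+\tfrac23y_1=3c'g-2cw',\qquad y_1'=c'w'-2c''g .
\]
The first two hold by definition, and the third is (\ref{ode}). The terms of order $\epsilon^2$ vanish if $\frac23y_2=gy_0$ and $y_2'+w'y_0+2gy_1=0$, and both are identities. So (\ref{quartic}) is conserved. When the constants are complex, the real or the imaginary part of the charge is nontrivial.

The classification is now complete. \emph{Whatever the potential $V$, an additional charge of any order exists only if $f$ belongs to one of the following two families. For $V=0$, every member of either family has one.}

\medskip\noindent
$\bullet$ I (charge of order two). For constants $b_1,b_2$ and $\lambda\ne0$,
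\begin{equation}\label{I}
f^{-2}=b_1\big(e^{\varphi/2}-\lambda e^{-\varphi/2}\big)^{-2/3}+b_2\big(e^{\varphi/2}+\lambda e^{-\varphi/2}\big)^{-2/3}.
\end{equation}
$\bullet$ II (charge (\ref{quartic}), of order four). With $\partial=d/d\varphi$ and constants $c_0,c_1,c_2$ not all zero,
\begin{equation}\label{II}
\begin{split}
\Big[\,&c_0e^{-\varphi}\big(\partial+\tfrac16\big)\big(\partial-\tfrac13\big)\big(\partial-\tfrac43\big)+c_1\,\partial\big(\partial^2-\tfrac19\big)\\
&+c_2e^{\varphi}\big(\partial-\tfrac16\big)\big(\partial+\tfrac13\big)\big(\partial+\tfrac43\big)\Big]f^{-2}=0 .
\end{split}
\end{equation}

Since $\varphi=2\omega\phi$, an exponential coupling $f=f_0e^{q\omega\phi}$ is admissible exactly when
\begin{equation}
q\in\{0,\ \pm\tfrac16,\ \pm\tfrac13,\ \pm\tfrac43\}.
\end{equation}
The values $\pm\frac13$ are those of \cite{Vakili}.

At orders one and two the potential is also determined, by the classical Bertrand--Darboux condition \cite{Hiet}. After separating parities, and squaring a linear charge, we may take the charge to be $K+Z_1+\epsilon Z_2$. Here $K$ is quadratic in $\xi,\eta,L$ and is not a multiple of $T$. The functions $Z_i(u,v)$ exist if and only if $\sigma\{K,U\}=\sigma\{K,W\}=0$. By homogeneity we may take $K=L^dC$, and these conditions are (\ref{lin}) for the degrees $h=2$ and $h=-\frac23$. Up to $u\leftrightarrow v$ and multiples of $T$, and with $\lambda\ne0$, their solutions $F_h$ are:
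\begin{equation}\label{table}
\begin{array}{l|l}
K&F_h\\\hline
\eta^2+\lambda^2\xi^2&\alpha_h(u-\lambda v)^h+\beta_h(u+\lambda v)^h\\
\eta^2&\alpha_hu^h+\beta_hu^{h-1}v\\
L(\eta-\lambda\xi)&(uv)^{-1/2}\big[\alpha_h(\sqrt u+\sqrt{\lambda v})^{2h+2}+\beta_h(\sqrt u-\sqrt{\lambda v})^{2h+2}\big]\\
L\eta&\alpha_hu^h+\beta_hu^{h+1/2}v^{-1/2}\\
L^2&\alpha_h(uv)^{h/2}
\end{array}
\end{equation}
Thus an additional charge of order at most two exists if and only if $a^3V=F_2$ and $1/(af^2)=F_{-2/3}$ come from the same row, with the same $\lambda$.

A charge of order one requires a boost or a translation of the $(u,v)$ plane that preserves both functions. So either $V$ and $f$ are constant, or
\begin{equation}
V=V_0\big(b_1e^{\varphi/2}+b_2e^{-\varphi/2}\big)^2,\qquad f=f_0\big(b_1e^{\varphi/2}+b_2e^{-\varphi/2}\big)^{1/3}.
\end{equation}
The pairs of \cite{Vakili} are the case $b_1b_2=0$.

Family II goes beyond (\ref{table}). For example, $f^{-2}=b_0+b_1\cosh(\varphi/3)$ with $b_0,b_1>0$ is regular for all $\phi$, solves (\ref{II}) with $c_0=c_2=0$, and occurs in no row. This particular member is dual, in the sense of \cite{HGDR}, to the Garnier oscillator in the variables $u^{1/3},v^{1/3}$.

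\section{Cosmological dynamics}
Higher-order charges also give new potentials. Take Vakili's coupling, with $A$ normalized so that $f_0=1$, and let
\begin{equation}\label{model}
f=e^{\varphi/6},\qquad V=V_-e^{-\varphi}+V_0+V_+e^{\varphi},\qquad 25V_+V_-=4V_0^2,\quad V_->0 .
\end{equation}
Here $W=u^{-2/3}$, which occurs only in the second and fourth rows of (\ref{table}). Neither row allows a term $v^2$ in $a^3V$, so there is no additional charge of order one or two. With $\alpha=3V_-/2$ and $\beta=3V_0/20$, the equations of motion are
\begin{equation}\label{eom}
\ddot u=\alpha v+5\beta u,\qquad \ddot v=5\beta v+\frac{16\beta^2}{\alpha}u+\frac23\epsilon u^{-5/3}.
\end{equation}

Eliminating $v$ gives $u^{(4)}-10\beta\ddot u+9\beta^2u=\frac23\alpha\epsilon u^{-5/3}$. This is equivalent by a point transformation to the beam equation $y''''\propto y^{-5/3}$, whose $sl(2,\mathbb R)$ Noether algebra and general solution are known \cite{BMZ,RMR}. The integrability of (\ref{model}) is inherited from that equation. We verify it directly.

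From (\ref{eom}) and (\ref{H}), the function $B=3\alpha uv+6\beta u^2-2\eta^2$ satisfies
\begin{equation}
\dot B=\alpha(3u\xi-v\eta)-8\beta u\eta,\qquad \ddot B=4\beta B+2\alpha H .
\end{equation}
Therefore
\begin{equation}
J=\dot B^2-4\beta B^2-4\alpha HB
\end{equation}
is conserved. Its part of degree four in $\xi,\eta$ is $8\alpha\xi\eta^3-16\beta\eta^4$, so it is an additional charge of order four. Also
\begin{equation}
B(t)=-\frac{\alpha H}{2\beta}+B_+e^{2\sqrt\beta\,t}+B_-e^{-2\sqrt\beta\,t}
\end{equation}
for $\beta\ne0$, and $B=\alpha Ht^2+B_1t+B_0$ for $\beta=0$.

Now put $\psi=Bu^{-2/3}$ and $d\tau=u^{-2/3}dt$, so that $d\psi/d\tau=\dot B-2B\eta/(3u)$. Substituting the expressions for $B$, $\dot B$ and $H$ gives the phase-space identity
\begin{equation}
\Big(\frac{d\psi}{d\tau}\Big)^2=J+4\alpha\epsilon\psi-\tfrac29\psi^3 .
\end{equation}
For $P_A\ne0$ it implies $d^2\psi/d\tau^2=2\alpha\epsilon-\psi^2/3<0$, so $\psi$ is not constant. Hence $\psi$ is a Weierstrass function, and $\tau$ is related to $t$ by one quadrature:
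\begin{equation}
\psi=-18\,\wp\Big(\tau-\tau_0;\ g_2=\frac{2\alpha\epsilon}9,\ g_3=-\frac J{324}\Big),\qquad \int\frac{d\tau}{\psi(\tau)}=\int\frac{dt}{B(t)} .
\end{equation}
Away from the isolated zeros of $B$, the general solution is
\begin{equation}
u=\Big(\frac B\psi\Big)^{3/2},\quad a^3=\frac{B-6\beta u^2+2\dot u^2}{3\alpha},\quad e^\varphi=\frac{u^2}{a^3},\quad A=A_0+P_A\tau .
\end{equation}
It holds for every value of $J$ and of $H=\frac34\rho_ma^3$. The model without dust is $H=0$.

For $V_0>0$ the potential is $V=V_0\big[1+\frac45\cosh(\varphi-\varphi_0)\big]$, where $e^{2\varphi_0}=V_-/V_+$. With $\theta=\dot a/a$ and $\rho_A=P_A^2/(2a^4f^2)$, the Friedmann equations are
\begin{equation}
3\theta^2=\tfrac12\dot\phi^2+V+\rho_A+\rho_m,\qquad \dot\theta=-\tfrac12\dot\phi^2-\tfrac23\rho_A-\tfrac12\rho_m .
\end{equation}
On an expanding solution $\theta$ is nonincreasing and is at least $\sqrt{3V_0/5}$. The variables $(\phi,\dot\phi,\rho_A,\rho_m)$ obey an autonomous system and stay in a compact set, so the solution exists for all later times. By LaSalle's invariance principle, its limit set lies in $\dot\phi=\rho_A=\rho_m=0$, where invariance forces $V'=0$. Thus
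\begin{equation}
\varphi\to\varphi_0,\qquad \ddot a/a\to\tfrac35V_0>0\qquad(t\to\infty),
\end{equation}
and every expanding solution accelerates at late times.

\section{Summary}
We have determined all couplings $f(\phi)$ for which the flat FRW scalar-vector model can have an additional gauge-invariant Noether charge, with no bound on its order and no ansatz for $V$ or $f$. They are the families (\ref{I}) and (\ref{II}), which contain exactly seven exponentials up to normalization. For $V=0$ the condition is also sufficient, and a charge of order at most four always exists. For general $V$ we listed all pairs with a charge of order at most two. The pairs found in \cite{Vakili} are special cases of order one. The model (\ref{model}) lies outside this list. It has a quartic charge and a general solution in terms of elliptic functions, and for $V_0>0$ its expanding solutions approach de Sitter expansion.

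We have not classified the nonzero potentials that can accompany these couplings at orders above two. Charges that depend on $A$, or that are conserved only on the surface ${\cal H}=0$, are also outside the classification.

\begin{thebibliography}{99}
\bibitem{SC} W. Sarlet and F. Cantrijn, SIAM Rev. {\bf 23} (1981) 467.
\bibitem{deRitis} R. de Ritis, G. Marmo, G. Platania, C. Rubano, P. Scudellaro and C. Stornaiolo, Phys. Rev. D {\bf 42} (1990) 1091.
\bibitem{PTB} A. Paliathanasis, M. Tsamparlis and S. Basilakos, \emph{Dynamical symmetries and observational constraints in scalar field cosmology}, arXiv:1410.4930.
\bibitem{SS} V. V. Sokolov and A. S. Sorin, \emph{Integrable cosmological potentials}, arXiv:1608.08511.
\bibitem{FSS} P. Fr\'e, A. Sagnotti and A. S. Sorin, Nucl. Phys. B {\bf 877} (2013) 1028, arXiv:1307.1910.
\bibitem{FGP} D. Fermi, M. Gengo and L. Pizzocchero, \emph{Integrable scalar cosmologies with matter and curvature}, arXiv:2001.03228.
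\bibitem{Vakili} B. Vakili, \emph{A late time accelerated FRW model with scalar and vector fields via Noether symmetry}, arXiv:1410.3131.
\bibitem{MSS} A. Maleknejad, M. M. Sheikh-Jabbari and J. Soda, Phys. Rep. {\bf 528} (2013) 161, arXiv:1212.2921.
\bibitem{PV} A. Paliathanasis and B. Vakili, \emph{Closed-form solutions of the Wheeler-DeWitt equation in a scalar-vector field cosmological model by Lie symmetries}, arXiv:1512.05434.
\bibitem{Hiet} J. Hietarinta, Phys. Rep. {\bf 147} (1987) 87.
\bibitem{MR} J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. {\bf 8} (2001) 113.
\bibitem{Kozlov} V. V. Kozlov, \emph{Symmetries, Topology and Resonances in Hamiltonian Mechanics}, Springer, 1996.
\bibitem{CMP} T. Combot, A. J. Maciejewski and M. Przybylska, \emph{Bi-homogeneity and integrability of rational potentials}, J. Differential Equations {\bf 268} (2020) 7012.
\bibitem{HGDR} J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani, Phys. Rev. Lett. {\bf 53} (1984) 1707.
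\bibitem{AP} C. Armend\'ariz-Pic\'on, JCAP {\bf 07} (2004) 007.
\bibitem{BMZ} A. H. Bokhari, F. M. Mahomed and F. D. Zaman, J. Math. Phys. {\bf 51} (2010) 053517.
\bibitem{RMR} A. Ruiz, C. Muriel and J. Ram\'irez, Commun. Nonlinear Sci. Numer. Simul. {\bf 69} (2019) 261.
\end{thebibliography}
\end{document}
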